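\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\hyp}{\mathbb{H}}
\newcommand{\lig}{\mathfrak{g}}
\newcommand{\lih}{\mathfrak{h}}
\newcommand{\lik}{\mathfrak{k}}
\newcommand{\lin}{\mathfrak{n}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\IC}{\mathcal{IC}}
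\newcommand{\IH}{I\!H}
\newcommand{\der}{\mathbf{D}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}

\begin{document}
\pagestyle{plain}

\title{Parity, equivariant cohomology and the intersection cohomology of
weakly-balanced symplectic quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}
Let a compact connected Lie group $K$ act on a connected symplectic manifold
$M$ with proper equivariant moment map $\mu$, and suppose that some point of
$Z=\mu^{-1}(0)$ has finite stabiliser. If every point of $Z$ does, then the
rational cohomology of the reduction $M_0=Z/K$ is $H^*_K(Z)$. Otherwise
$H^*_K(Z)$ is infinite dimensional, and one would like to locate the
intersection cohomology $\IH^*(M_0)$ inside it. Kiem and Woolf
\cite[Theorem 4.9]{kw} achieved this for \emph{weakly-balanced} actions. They
define a subspace $V^*(Z)\subset H^*_K(Z)$ by bounding degrees along the fixed
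sets of the stabilisers, and prove that the Kirwan map restricts to an
isomorphism
$$
V^*(Z)\stackrel{\sim}{\longrightarrow}\IH^*(M_0).
$$

In this paper we give a simpler proof of their theorem, in the same generality.
The proof in \cite{kw}, like Kiem's proof for projective varieties
\cite{kiem}, is an induction along the partial desingularisation of $M_0$
\cite{mes}. It needs a decomposition theorem for each blowup, which rests on
the hard Lefschetz theorem for intersection cohomology (see also \cite{kw2}),
and it must then follow $V^*(Z)$ through the blowup. We use no blowups, no
Hodge theory and no result of these papers. Every complex lives on $M_0$
itself, and the symplectic input consists of the classical facts collected in
theorem \ref{classical}.

The argument turns on parity. The complex on $M_0$ which computes $H^*_K(Z)$ has
no odd cohomology in its stalks, and by Kirwan surjectivity for a projective
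space it has none in its costalks. In \S\ref{even} we give a stalkwise test for
a morphism from such a complex to a semisimple one to be a split injection. Its
proof is the five lemma. In \S\ref{fixed} we establish the parity statement, for
$Z$ and for its fixed sets. In \S\ref{kirwan} we split off the intersection
cohomology complex using Verdier duality and the fact that the class of a point
is non-zero. In \S\ref{subspace} we apply the test to the complementary summand.

Several of the ideas are borrowed. The morphism $\lambda$ of \S\ref{kirwan}, and
the easy fact that its image lies in $V^*(Z)$, are obtained as in \cite{kw}.
Evaluation on a nearby regular reduction appears in \cite[\S4.3]{kw}, and Kiem
\cite[\S3]{kiem} observed that $\lambda$ is injective on cohomology once it does
not kill the class of a point. Even complexes are those of Juteau, Mautner and
Williamson \cite{jmw}, although their theory does not apply here because our
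strata can have odd cohomology. Detecting summands by the map from costalk to
stalk is an idea of de Cataldo and Migliorini \cite{dcm}. For algebraic
quotients, splittings like those of propositions \ref{splitting} and
\ref{semisimple} are known through the decomposition theorem and weights
\cite{woolf,kinjo}, and they have been made explicit for symmetric stacks
\cite{hennecart,bdikp}. A related description by degree bounds, for quivers, is
given in \cite{jn}.

Coefficients are rational throughout, and $H^*_G$ denotes $H^*(BG)$.

\tableofcontents

\section{Even complexes}
\label{even}
Let $X$ be a compact pseudomanifold with a topological stratification by
finitely many connected oriented manifolds $S$ of even dimension $2d_S$. Write
$\jmath_S:S\to X$ for the inclusions, and $\der(X)$ for the bounded below
derived category of complexes constructible with respect to these strata. We
say that a complex \emph{lies in} a range of degrees if its other cohomology
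sheaves vanish.

A local system $\cE$ on $S$, placed in degree $0$, extends functorially to the
intersection cohomology complex $\IC(S,\cE)$, supported on $\overline S$. For
each stratum $T\subset\overline S\setminus S$,
\begin{align}
\jmath_T^*\IC(S,\cE) &\textrm{ lies in degrees }<d_S-d_T,\label{support}\\
\jmath_T^!\IC(S,\cE) &\textrm{ lies in degrees }>d_S-d_T.\label{cosupport}
\end{align}
These are the support and cosupport conditions. The Verdier dual of
$\IC(S,\cE)$ is $\IC(S,\cE^\vee)[2d_S]$. See \cite{gm} or \cite[\S2.1]{bbd}. The
next lemma is also standard.

\begin{lemma}
\label{extension}
Let $\cA,\cB\in\der(X)$ and let $U$ be an open union of strata. Suppose that for
each stratum $T\not\subset U$ there is an integer $p_T$ such that
$\jmath_T^*\cA$ lies in degrees $<p_T$ and $\jmath_T^!\cB$ lies in degrees
$\geq p_T$. Then the restriction $\Hom(\cA,\cB)\to\Hom(\cA|_U,\cB|_U)$ is
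injective. If each of these $\jmath_T^!\cB$ lies in degrees $>p_T$, it is
bijective.
\end{lemma}
\begin{proof}
Add the missing strata in order of decreasing dimension. When $T$ is added, the
restriction map sits in an exact sequence between
$\Hom(\jmath_T^*\cA,\jmath_T^!\cB)$ and $\Hom(\jmath_T^*\cA,\jmath_T^!\cB[1])$.
The first group vanishes for reasons of degree, and under the stronger
hypothesis so does the second.
\end{proof}

\begin{definition}
A complex $\cA\in\der(X)$ is \emph{even} if $\jmath_S^*\cA$ and $\jmath_S^!\cA$
lie in even degrees for every $S$. It is \emph{semisimple} if it is isomorphic
to a sum
$$
\bigoplus_{S}\bigoplus_{i\geq0}\IC(S,\cE^i_S)[-i]
$$
in which each $\cE^i_S$ has finite rank and finite monodromy. For any $\cA$ we
define local systems
$$
\cP^i_S(\cA)=\mathrm{im}\big(\cH^i(\jmath_S^!\cA)\to\cH^i(\jmath_S^*\cA)\big).
$$
\end{definition}
Only finitely many terms of such a sum contribute in a given degree, so the sum
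commutes with $\jmath_S^*$, $\jmath_S^!$ and hypercohomology. Each $\cP^i_S$ is
an additive functor.

\begin{lemma}
\label{test}
Let $f:\cA\to\cB$ be a morphism of even complexes with $\cB$ semisimple. Suppose
that $\cH^i(\jmath_S^*f)$ is injective on $\cP^i_S(\cA)$ for all $S$ and $i$.
Then $f$ has a left inverse and $\cA$ is semisimple.
\end{lemma}
\begin{proof}
Write $\cB=\bigoplus\IC(S,\cE^i_S)[-i]$. The ranges of degrees in
(\ref{support}) and (\ref{cosupport}) are disjoint, so $\cP^i_S(\cB)=\cE^i_S$.
Thus $f$ embeds $\cP^i_S(\cA)$ in $\cE^i_S$, and by Maschke's theorem the image
has a complement. A choice of complements gives a projection onto a direct
summand
$$
r:\cB\longrightarrow\cB'=\bigoplus\IC\big(S,\cP^i_S(\cA)\big)[-i].
$$
Then $\cB'$ is even and semisimple, and $rf$ induces an isomorphism on every
$\cP^i_S$. It suffices to show that $rf$ is a quasi-isomorphism.

Fix $S$ and let $u:U\to X$ be the inclusion of the union of the strata of larger
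dimension. By descending induction we may assume that $rf$ is a
quasi-isomorphism over $U$. For odd $i$ both $\cH^i(\jmath_S^*\cA)$ and
$\cH^i(\jmath_S^*\cB')$ vanish. For even $i$ we have
$\cH^{i+1}(\jmath_S^!\cA)=0$, so the triangle
$\jmath_S^!\cA\to\jmath_S^*\cA\to\jmath_S^*Ru_*u^*\cA$ gives an exact sequence
$$
0\to\cP^i_S(\cA)\to\cH^i(\jmath_S^*\cA)\to\cH^i(\jmath_S^*Ru_*u^*\cA)\to0.
$$
The same holds for $\cB'$. Since $rf$ induces isomorphisms on the outer terms,
it does so on the middle one.
\end{proof}

\section{Fixed components}
\label{fixed}
We take the following results from symplectic geometry as known.
\begin{theorem}
\label{classical}
Let a compact connected Lie group $G$ act on a connected symplectic manifold
$M'$ with proper equivariant moment map $\nu$, and suppose that
$Y=\nu^{-1}(0)$ is non-empty.
\begin{enumerate}
\item[(a)] \textup{\cite{gs,marle}} Let $y\in Y$ have stabiliser $\Gamma$. There
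is a unitary representation $W$ of $\Gamma$, with quadratic moment map $\nu_W$,
such that a neighbourhood of $Gy$ is isomorphic to a neighbourhood of the zero
section in the reduction
$$
G\times_\Gamma\big((\lig/\Lie\Gamma)^*\times W\big)
$$
of $T^*G\times W$ by $\Gamma$. There $\nu[g,\xi,w]=g(\xi+\nu_W(w))$, so that $Y$
corresponds to $G\times_\Gamma Q$, where $Q$ is the cone $\nu_W^{-1}(0)$.
\item[(b)] \textup{\cite{lmtw,sl}} The set $Y$ is connected. The components of
the orbit type sets in $Y/G$ are symplectic manifolds and form a topological
stratification. Exactly one stratum is open, and it is dense.
\item[(c)] \textup{\cite{kirwan}} If $M'$ is compact then the restriction
$H^*_G(M')\to H^*_G(Y)$ is onto.
\end{enumerate}
\end{theorem}
From now on $X=M_0$, stratified as in (b), and $2d=\dim M_0$.

\begin{definition}
Given $z\in Z$, let $H$ be the identity component of the stabiliser $K_z$, and
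let $N$ be the identity component of the normaliser of $H$ in $K$. The
\emph{fixed component} of $z$ is the connected component $Y$ of the fixed set
$Z^H$ which contains $z$.
\end{definition}
The set $Y$ determines $H$, as the largest connected subgroup fixing it
pointwise, and hence also $N$. We will use these letters without further
comment. Note that $Z$ is itself a fixed component, with $H=1$ and $N=K$. Since
$H$ is compact and connected, the Lie algebras satisfy
\begin{equation}
\label{normaliser}
\lin/\lih=(\lik/\lih)^H\qquad\textrm{and}\qquad\lin=\lih+\lik^H.
\end{equation}

\begin{lemma}
\label{structure}
Let $Y$ be the fixed component of $z$.
\begin{enumerate}
\item $Y$ is the zero set of a proper moment map on a connected Hamiltonian
$N/H$-manifold.
\item The map $\psi:Y/N\to M_0$ is a finite covering, possibly empty, over each
stratum.
\item There is a stratum $S_Y$ such that $\psi^{-1}S_Y$ is connected, open and
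dense. At points of $Y$ above $S_Y$ the stabiliser in $K$ has identity component
$H$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The component $M'$ of $M^H$ through $z$ is a closed symplectic submanifold.
On it the values of $\mu$ are fixed by $H$, and their restriction to $\lih$ is
constant and so zero. By (\ref{normaliser}), $\mu|_{M'}$ is therefore a proper
moment map for $N/H$. Its zero set $Z\cap M'$ is connected, so equals $Y$.

(2) Over a small ball $D$ in a stratum, $Z$ is equivariantly a product
$(K/\Gamma)\times D$. Every tangent space of the compact manifold
$(K/\Gamma)^H$ is an image of $\lik^H$, so its components are $N$-orbits. Over
$D$, then, $Y$ is the product of $D$ with finitely many $N$-orbits.

(3) Let $2e$ be the largest dimension of a stratum meeting the image of $\psi$.
The preimage $O$ of the strata of this dimension is open and is a $2e$-manifold,
and its complement has dimension at most $2e-2$. By (1) and theorem
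\ref{classical}(b), $Y/N$ has a dense open subset which is a connected manifold,
necessarily of dimension $2e$. This subset stays connected and dense when a
closed set of dimension at most $2e-2$ is removed. Hence $O$ is connected and
dense, and lies over a single stratum $S_Y$. The points of $Y$ above $S_Y$ have
conjugate stabilisers containing $H$, and $z$ is in their closure. By
semicontinuity these stabilisers have the dimension of $H$.
\end{proof}
We put $d_Y=d_{S_Y}$ and $n_Y=d-d_Y$. The image of $\psi$ is $\overline{S_Y}$.
By (3), $S_Y$ is the open stratum only when $Y=Z$.

\subsection{Equivariant complexes}
If $G$ is a closed subgroup of $N$, or is $N/H$, let $\cC_G(Y)$ be the derived
push-forward of the constant sheaf along $EG\times_GY\to M_0$. Its
hypercohomology is $H^*_G(Y)$, and its stalk at $x$ is the equivariant
cohomology of the fibre of $Y$ over $x$. We abbreviate $\cC_{N/H}(Y)$ to
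$\cC_Y$, so that $\cC_Z$ computes $H^*_K(Z)$. The product structure found in
proving lemma \ref{structure}(2) shows that $\cC_Y\in\der(M_0)$ and that
\begin{equation}
\label{stalk}
\cH^*(\cC_Y)_x=\bigoplus_yH^*_{N_y/H},
\end{equation}
where $y$ runs over representatives of the finitely many $N$-orbits in $Y$ above
$x$. In particular $\cC_Y$ restricts on $S_Y$ to the local system
$\cE_Y=(\psi_*\qq)|_{S_Y}$, which has finite monodromy.

\begin{lemma}
\label{product}
If a closed connected subgroup $G\subset N$ maps onto $N/H$, then
$\cC_G(Y)\cong\cC_Y\otimes H^*_{G\cap H}$.
\end{lemma}
\begin{proof}
The ideal $\lig\cap\lih$ is a direct factor of $\lig$, so its invariant
polynomials extend to $\lig$, and $H^*_G\to H^*_{G\cap H}$ is onto. Choose a
graded linear section. Pull-back and cup product then define a morphism
$\cC_Y\otimes H^*_{G\cap H}\to\cC_G(Y)$. The Borel construction for $G$ fibres
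over that for $N/H$ with fibre $B(G\cap H)$, so this morphism is a
quasi-isomorphism by the Leray--Hirsch theorem.
\end{proof}

\subsection{Parity}
\begin{proposition}
\label{parity}
The complex $\cC_Y$ is even for every fixed component $Y$.
\end{proposition}
\begin{proof}
The stalks (\ref{stalk}) lie in even degrees. If $x$ is a point of a stratum
$T$, the costalk of $\cC_Y$ at $x$ is $(\jmath_T^!\cC_Y)_x[-2d_T]$. So excision
and theorem \ref{classical}(a) give
\begin{equation}
\label{costalk}
\cH^i(\jmath_T^!\cC_Y)_x\cong\bigoplus_yH^{i+2d_T}_\Gamma(Q,Q\setminus0),
\end{equation}
where $\Gamma=N_y/H$ and $Q\subset W$ form the local model at $y$. We must show
that $H^*_\Gamma(Q,Q\setminus0)$ has no odd part. It injects into the
corresponding group for the identity component, so we may take $\Gamma$
connected. We may also assume $Q\neq0$.

The projectivisation $\pp Q$ is the zero set of a moment map on $\pp W$. As an
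$H^*_\Gamma$-algebra, $H^*_\Gamma(\pp W)$ is generated by the first Chern class
$c$ of the tautological bundle. By theorem \ref{classical}(c) so is
$H^*_\Gamma(\pp Q)$, which therefore has no odd part. The Gysin sequence of
$Q\setminus0\to\pp Q$ now identifies the even part of
$H^*_\Gamma(Q\setminus0)$ with $H^*_\Gamma(\pp Q)/(c)$, a quotient of
$H^*_\Gamma=H^*_\Gamma(Q)$. Thus for even $i$ the first arrow in the exact
sequence
$$
H^i_\Gamma(Q)\to H^i_\Gamma(Q\setminus0)\to H^{i+1}_\Gamma(Q,Q\setminus0)
\to H^{i+1}_\Gamma(Q)=0
$$
is onto, and the third term vanishes.
\end{proof}

\section{The Kirwan map}
\label{kirwan}
\begin{definition}
\label{balanced}
The action is \emph{weakly-balanced} if every $\cC_Y$, including $\cC_Z$,
satisfies cosupport. That is, $\jmath_T^!\cC_Y$ lies in degrees $>d_Y-d_T$ for
each stratum $T\subset\overline{S_Y}\setminus S_Y$.
\end{definition}
\begin{remark}
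In \cite[Assumption 4.7]{kw} cosupport is imposed on the quotient of $Y$, along
its coarser strata $\Sigma$ of infinitesimal orbit type. That hypothesis implies
ours. Indeed, suppose $y$ lies over $\Sigma$ and over $T\neq S_Y$, and let
$\dim\Sigma=2e$, so that $e\geq d_T$. In the local model $Q=\cc^e\times Q'$, the
stratum $\Sigma$ is $\cc^e/\Gamma$, and the costalk along $\Sigma$ is
$H^*_\Gamma(Q',Q'\setminus0)$. If $\Sigma$ is not open, this lies in degrees
$>d_Y-e$ by hypothesis. If $\Sigma$ is open, it lies in degree $0$ and
$e=d_Y>d_T$. In either case the Thom isomorphism puts
$H^*_\Gamma(Q,Q\setminus0)$ in degrees $>d_Y+d_T$, and (\ref{costalk}) gives our
condition.
\end{remark}

The connected manifold $\psi^{-1}S_Y$ inherits an orientation from $S_Y$. Let
$\theta_Y$ be the image of the class of a point under
$$
H^{2d_Y}_c(\psi^{-1}S_Y)=H^{2d_Y}_c(S_Y;\cE_Y)\longrightarrow
\hyp^{2d_Y}(M_0;\cC_Y)=H^{2d_Y}_{N/H}(Y).
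$$
\begin{lemma}
\label{point}
The class $\theta_Y$ is non-zero.
\end{lemma}
\begin{proof}
Put $G=N/H$, and let $\nu:M'\to\lig^*$ be the moment map of lemma
\ref{structure}(1). In the local model at a point above $S_Y$ the group $\Gamma$
is finite and $Q=W\cong\cc^{d_Y}$. For a small invariant open ball
$B\subset\lig^*$ about $0$, consider the symplectic submanifold
$$
R=G\times_\Gamma(B\times0)\subset\nu^{-1}B.
$$
The map $\nu:R\to B$ is a proper surjective submersion. In particular $R$ is
closed in $\nu^{-1}B$, and so has an equivariant Thom class
$\Theta\in H^{2d_Y}_G(\nu^{-1}B)$. Since $Y$ is $G\times_\Gamma(0\times W)$ in
the model, $\Theta|_Y$ is a multiple of $\theta_Y$.

Suppose $\theta_Y=0$. By continuity of cohomology $\Theta$ vanishes on an
invariant neighbourhood of the compact set $Y$. By properness and Sard's
theorem, this neighbourhood contains $\nu^{-1}(\xi)$ for some regular value
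$\xi\in B$. So $\Theta$ induces the zero class on the compact symplectic orbifold
$\nu^{-1}(\xi)/G_\xi$. But $R$ is transverse to $\nu^{-1}(\xi)$, so up to a
non-zero factor the induced class is Poincar\'e dual to the reduction of $R$ at
$\xi$. This reduction is a non-empty compact symplectic suborbifold. Its
symplectic volume is positive, so its class is non-zero, a contradiction.
\end{proof}

Write $\cI_Y=\IC(S_Y,\cE_Y)$. The hypercohomology of $\cI_Z$ is $\IH^*(M_0)$.
\begin{proposition}
\label{splitting}
Suppose the action is weakly-balanced. Then the identity of $\cE_Y$ extends
uniquely to a morphism $\lambda_Y:\cI_Y\to\cC_Y$, and this is the inclusion of a
direct summand:
$$
\cC_Y\cong\cI_Y\oplus\cF_Y.
$$
The complex $\cF_Y$ is even, and $\cP^i_T(\cF_Y)=0$ unless $i>d_Y-d_T>0$.
\end{proposition}
\begin{proof}
We work on $\overline{S_Y}$, with dualising complex $\cD$. Lemma
\ref{extension}, with $U=S_Y$ and $p_T=d_Y-d_T$, gives $\lambda_Y$. By lemma
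\ref{point} there is a linear form $t$ on $\hyp^{2d_Y}(M_0;\cC_Y)$ with
$t(\theta_Y)=1$. Verdier duality turns $t$ into a morphism
$\cC_Y\to\cD[-2d_Y]$. As $t$ induces integration on
$H^{2d_Y}_c(\psi^{-1}S_Y)$, this morphism restricts on $S_Y$ to the map
$\cE_Y\to\qq$ which sums over the fibres of $\psi$. Hence the composite
\begin{equation}
\label{pairing}
\cC_Y\otimes\cI_Y\xrightarrow{1\otimes\lambda_Y}\cC_Y\otimes\cC_Y
\xrightarrow{\ \cup\ }\cC_Y\xrightarrow{\ t\ }\cD[-2d_Y]
\end{equation}
restricts on $S_Y$ to the standard inner product on $\cE_Y$. This inner product
identifies $R\cH om(\cI_Y,\cD[-2d_Y])$ with $\cI_Y$. The adjoint of
(\ref{pairing}) is then a morphism $\kappa_t:\cC_Y\to\cI_Y$ which is the
identity over $S_Y$, and $\kappa_t\lambda_Y=\mathrm{id}$ by lemma
\ref{extension}.

The complement $\cF_Y$ is supported on $\overline{S_Y}\setminus S_Y$, and it
inherits evenness and cosupport from $\cC_Y$. This gives the last assertion.
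\end{proof}

We write $\lambda$ for $\lambda_Z$. By a \emph{Kirwan map} we mean any morphism
$\kappa:\cC_Z\to\cI_Z$ which is a quasi-isomorphism over the open stratum, or
the map $H^*_K(Z)\to\IH^*(M_0)$ which it induces. We have just constructed one.
The morphisms of \cite[\S3]{kw} are Kirwan maps in this sense, whatever choices
are made there, since each arrow in their definition is a quasi-isomorphism over
the open stratum. By lemma \ref{extension},
\begin{equation}
\label{scalar}
\kappa\lambda\textrm{ is a non-zero scalar for every Kirwan map }\kappa.
\end{equation}

\section{The truncated subspace}
\label{subspace}
\begin{definition}
Let $V^*(Z)$ consist of those classes in $H^*_K(Z)$ whose restriction to
$$
H^*_N(Y)\cong H^*_{N/H}(Y)\otimes H^*_H
$$
lies in $H^*_{N/H}(Y)\otimes H^{<n_Y}_H$ for every fixed component $Y\neq Z$.
\end{definition}
This is the subspace of \cite[Definition 4.6]{kw}. There one restricts to the
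closure $Y_\lih$ of the set of points of $Z$ with infinitesimal stabiliser
$\lih\neq0$, and truncates at half the codimension of its image in $M_0$. By
lemma \ref{structure} the components of $Y_\lih$ are exactly the fixed
components with $\Lie H=\lih$, and the image of such a component has
codimension $2n_Y$.

\begin{theorem}[Kiem and Woolf]
\label{main}
For a weakly-balanced action, $\lambda$ maps $\IH^*(M_0)$ isomorphically onto
$V^*(Z)$, and every Kirwan map restricts to an isomorphism
$V^*(Z)\to\IH^*(M_0)$.
\end{theorem}

\subsection{Proof of theorem \ref{main}}
We apply lemma \ref{test} twice. The first application supplies the semisimple
target for the second.

\begin{proposition}
\label{semisimple}
For a weakly-balanced action every $\cC_Y$ is semisimple.
\end{proposition}
\begin{proof}
We use descending induction on $\dim H$. Suppose $y\in Y$ is a point at which
$N_y/H$ is infinite. Let $Y'$ be the fixed component of $y$, with groups $H'$
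and $N'$. Then $H\subsetneq H'$ and $Y'\subset Y$. Let $G$ be the identity
component of $N\cap N'$. The inclusion $Y'\to Y$ is equivariant with respect to
$G\to N/H$, so it induces
$$
\rho_y:\cC_Y\longrightarrow\cC_G(Y').
$$
By (\ref{normaliser}), $\lig$ contains $\lik^{H'}$ and $G$ maps onto $N'/H'$. So
$\cC_G(Y')$ is even and semisimple, by lemma \ref{product}, proposition
\ref{parity} and the inductive hypothesis. Also $\lig$ contains
$\lin\cap\lih'=\Lie N_y$. Hence $G_y\to N_y/H$ is surjective on Lie algebras,
and $H^*_{N_y/H}\to H^*_{G_y}$ is injective. Restricting to the orbit $Gy$, we
see that an element of the stalk (\ref{stalk}) which is killed by $\rho_y$ has
zero component in $H^*_{N_y/H}$.

Now choose a point $x$ in each stratum, and a point $y$ in each $N$-orbit above
$x$. Let $\rho$ be the sum of the $\rho_y$ over those $y$ with $N_y/H$ infinite.
(When $\dim H$ is maximal the sum is empty, and no inductive hypothesis is
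needed.) The remaining summands of (\ref{stalk}) lie in degree $0$. So $\rho$ is
injective on stalk cohomology in positive degrees, at the chosen points and
therefore along every stratum. By proposition \ref{splitting},
$\cP^i_T(\cF_Y)=0$ for $i\leq0$, so lemma \ref{test} applies to the restriction
of $\rho$ to $\cF_Y$. Thus $\cF_Y$ is semisimple, and so is
$\cC_Y\cong\cI_Y\oplus\cF_Y$.
\end{proof}

By (\ref{scalar}), the theorem will follow once we show that $V^*(Z)$ is the
image of $\lambda$. For $Y\neq Z$ put $\cL_Y=\cC_Y\otimes H^{\geq n_Y}_H$. This
complex is even and semisimple. By definition $V^*(Z)$ is the common kernel, on
hypercohomology, of the morphisms
$$
\sigma_Y:\cC_Z\longrightarrow\cC_N(Y)\cong\cC_Y\otimes H^*_H
\longrightarrow\cL_Y.
$$

For every stratum $T$ the complex $\jmath_T^!\cC_Y$ lies in degrees
$\geq d_Y-d_T$, and so $\jmath_T^!\cL_Y$ lies in degrees $\geq d-d_T$. Since
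$\cL_Y$ vanishes on the open stratum, (\ref{support}) and lemma \ref{extension}
give $\sigma_Y\lambda=0$. Thus $V^*(Z)$ contains the first summand of
$$
H^*_K(Z)=\lambda\big(\IH^*(M_0)\big)\oplus\hyp^*(M_0;\cF_Z).
$$
It remains to show that it meets the second only in zero.

Choose a point $z\in Z$ above each stratum. Let
$\sigma:\cF_Z\to\bigoplus\cL_Y$ be given by the $\sigma_Y$, where $Y$ runs over
the fixed components of those chosen points whose stabiliser is infinite. We
check the hypothesis of lemma \ref{test} along a stratum $T$, at the image of
its chosen point $z$. Let $a$ be a non-zero element of the stalk of
$\cP^i_T(\cF_Z)$ there. By (\ref{stalk}) it belongs to $H^i_{K_z}$, and by
proposition \ref{splitting} we have $i>d-d_T>0$. Hence $K_z$ is infinite. Its
fixed component $Y$ has $T\subset\overline{S_Y}$, so that
$$
i>d-d_T\geq d-d_Y=n_Y.
$$
Since $N_z/H$ is finite, the orbit $Nz$ contributes the summand
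$H^{\geq n_Y}_H$ to the stalk of $\cL_Y$. The component of $\sigma_Y(a)$ in this
summand is the restriction of $a$ to $H^i_H$, which is non-zero because $H$ has
finite index in $K_z$.

By lemma \ref{test}, $\sigma$ has a left inverse. It is therefore injective on
$\hyp^*(M_0;\cF_Z)$, and the theorem is proved. \qed

\subsection{The intersection pairing}
The construction of $\kappa_t$ also recovers the description of the pairing in
\cite[\S4.3]{kw}, in the form given by Kiem \cite{kiem}.
\begin{corollary}
Suppose the action is weakly-balanced, and that $\alpha,\beta\in\IH^*(M_0)$ have
complementary degrees and intersection number $\langle\alpha,\beta\rangle$. Then
$$
\lambda(\alpha)\cup\lambda(\beta)=\langle\alpha,\beta\rangle\,\theta_Z.
$$
\end{corollary}
\begin{proof}
Let $t$ be a linear form on $H^{2d}_K(Z)$ with $t(\theta_Z)=1$. The intersection
pairing is induced by the self-duality of $\cI_Z$, and $\kappa_t$ is adjoint to
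(\ref{pairing}), so
$$
t\big(\lambda(\alpha)\cup\lambda(\beta)\big)
=\langle\kappa_t\lambda(\alpha),\beta\rangle=\langle\alpha,\beta\rangle.
$$
As $\theta_Z\neq0$, these forms $t$ span the dual of $H^{2d}_K(Z)$, and the
formula follows.
\end{proof}

\end{document}
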